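\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{hyp}[theo]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\pQ}{\mathbb{Q}}
\newcommand{\pG}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bb}{\beta_{SNR}}
\newcommand{\bc}{\beta_{S}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\pert}{\mathrm{pert}}
\newcommand{\one}{\mathbf{1}}
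\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title[Large deviations in mismatched rank-one estimation]{Mismatched rank-one matrix estimation:\\ a short proof of the large deviation principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guionnet, Ko, Krzakala and Zdeborov\'a proved an almost sure large deviation principle, with a rate function of Parisi type, for the overlaps in rank-one matrix estimation with mismatched prior and noise. We give a short and self-contained proof of this theorem, and recover the limit of the free energy and universality in the noise. The proof does not use the Ghirlanda--Guerra identities, ultrametricity, the G\"artner--Ellis theorem, or any known case of the Parisi formula. The lower bound is a cavity computation with one spin, which rests on a covariance bound obtained by integration by parts and on Minkowski's inequality.
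\end{abstract}

\maketitle

\section{Introduction}

A statistician observes the numbers $x^0_ix^0_j/\sqrt N$, $i<j$, through independent noisy channels, and samples an estimate $\bx\in\R^N$ of the signal $\bx^0$ from a posterior distribution. If this posterior is built from the true prior and the true likelihood, its free energy is given by a replica symmetric formula \cite{LM}. Otherwise it behaves like a spin glass. Guionnet, Ko, Krzakala and Zdeborov\'a \cite{GKKZ} reduced the general case to a Sherrington--Kirkpatrick (SK) model with soft spins and a planted term. Their main theorem is an almost sure large deviation principle for the pair $R=(|\bx|^2/N,\ \bx\cdot\bx^0/N)$ in this model.

That theorem contains the Parisi formula for the SK model \cite{Guerra,Tal}, so any proof must establish or import a result of that depth. The proof below imports none. Apart from classical inequalities and Gaussian integration by parts, it quotes only the textbook formula \eqref{eq:rpc} for averages over a Ruelle probability cascade. The upper bound is Guerra's interpolation. The lower bound comes from three observations.

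\begin{itemize}
\item We replace the constraint $R\approx u$ by the penalty $NL|R-u|^2$. When a spin is added, the gradient of the penalty plays the part of the Lagrange multiplier in the rate function; see \eqref{eq:penalty}. This works for every $u$, so boundary points and points of infinite entropy need no separate argument.
\item We add a weak external field indexed by a cascade. One integration by parts bounds the conditional covariance of the spins at each level (Lemma~\ref{lem:cov}). It follows that two replicas which branch at level $k$ overlap essentially only inside an explicit subspace of dimension at most $k$ (Lemma~\ref{lem:sync}).
\item The resulting Parisi parameters are random, and we do not prove that they concentrate. Minkowski's inequality (Lemma~\ref{lem:mink}) bounds the cavity increment below by an \emph{average} of Parisi functionals, and an average is at least the infimum.
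\end{itemize}

Special cases of the theorem and related formulas were obtained in \cite{Pan05,PVS,WKC,CCM22}. The lower bound in \cite{GKKZ} localizes the signal, smooths the constraint, enforces the Ghirlanda--Guerra identities and applies Panchenko's ultrametricity theorem \cite{PUltra}. It then removes the constraint by an argument with exposed points. The shortest earlier proof that we know is due to Chen and Issa \cite{CI}, who treat more general models. They deduce the large deviation principle, by the G\"artner--Ellis theorem, from the Parisi formula for linear tilts and its differentiability. This deduction is brief. However, the Parisi formula that it needs is sketched in \cite{CI} by reference to \cite{Chen23}, and again rests on the Ghirlanda--Guerra identities and ultrametricity. We need neither that input nor the deduction.

Closest to our lower bound are the recent proofs of Parisi-type formulas without ultrametricity by Aronow and Lopatto \cite{AL} and by Camilli, Contucci and Mingione \cite{CCM26}; see also \cite{CHI} for vector spins. In \cite{AL,CCM26} the overlap is shown to concentrate at each level of the hierarchy. This uses the Brascamp--Lieb inequality and a symmetry acting transitively on configurations, and is followed by an interpolation along an optimized or adaptive path. Because we allow random Parisi parameters, we need no symmetry and no such path.

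Several of our ingredients are borrowed. The cavity scheme is that of Aizenman, Sims and Starr \cite{ASS}. The use of a cascade field with equally spaced parameters goes back to Mourrat \cite{Mourrat}. The martingale of conditional means, and the comparison of its covariance with a Hessian, also appear in \cite{AL}. Lemma~\ref{lem:cov} is a hierarchical version of the covariance bound in stochastic localization \cite{Eldan,EAM}. We have not found the penalty argument, the projections of Lemma~\ref{lem:sync}, or this use of Minkowski's inequality in earlier work.

Section~\ref{sec:setting} states the results. Section~\ref{sec:univ} deals with concentration and universality, Section~\ref{sec:upper} with the upper bound, and Section~\ref{sec:lower} with the lower bound. The main theorems are deduced in Section~\ref{sec:proofs}.

\section{Setting and main theorems}\label{sec:setting}

The signal $\bx^0$ has i.i.d.\ coordinates with law $\pP_0$, and the statistician uses the prior $\pP_X$.

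\begin{hyp}[Compact Support]\label{hyp:compact}
$\pP_0$ and $\pP_X$ are probability measures on $[-C,C]$.
\end{hyp}

This hypothesis is in force throughout. Let $(W_{ij})_{i<j}$ be i.i.d.\ standard Gaussian variables, independent of $\bx^0$. For $\bar\beta=(\beta,\bb,\bc)\in\R^3$, set
\[
H_N(\bx)=\frac{\beta}{\sqrt N}\sum_{i<j}W_{ij}x_ix_j,\qquad
H^{\bar\beta}_N(\bx)=H_N(\bx)+\sum_{i<j}\Big(\frac{\bb}{N}x_ix_jx_i^0x_j^0+\frac{\bc}{2N}x_i^2x_j^2\Big).
\]
The partition function, the Gibbs measure and the free energy are
\[
Z_N=\int e^{H_N^{\bar\beta}}\,d\pP_X^{\otimes N},\qquad
d\pG_N^{\bar\beta}=\frac{e^{H_N^{\bar\beta}}}{Z_N}\,d\pP_X^{\otimes N},\qquad
F_N(\bar\beta)=\frac1N\E\log Z_N .
\]
With $\rho(x,x^0)=(x^2,xx^0)$, the pair of overlaps is
\[
R=R(\bx)=(R_{1,1},R_{1,0})=\frac1N\sum_{i=1}^N\rho(x_i,x_i^0).
\]
For two configurations we write $R_{1,2}=\bx^1\cdot\bx^2/N$.

\subsection{Main results}
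Let $r\geq1$, $\theta=(\lambda,\mu)\in\R^2$, and
\[
0=\zeta_{-1}<\zeta_0<\dots<\zeta_{r-1}<\zeta_r=1,\qquad 0=Q_0\leq Q_1\leq\dots\leq Q_r .
\]
Take independent centered Gaussian variables $z_k$ of variances $Q_k-Q_{k-1}$, and define
\begin{equation}\label{eq:recursion}
X_r=\log\int e^{\beta x(z_1+\dots+z_r)+\theta\cdot\rho(x,x^0)}\,d\pP_X(x),\qquad
X_k=\frac1{\zeta_k}\log\E_{z_{k+1}}e^{\zeta_kX_{k+1}} .
\end{equation}
This gives a number $X_0=X_0(\theta,Q,\zeta)[x^0]$. With $\E_0$ the average over $x^0\sim\pP_0$, put
\[
\sP(\theta,Q,\zeta)=\E_0X_0-\frac{\beta^2}{4}\sum_{k=0}^{r-1}\zeta_k(Q_{k+1}^2-Q_k^2).
\]
For $u=(S,M)$ with $S\geq0$, let $\cM(u)=\bb M^2/2+\bc S^2/4$ and
\begin{equation}\label{eq:varphi}
\varphi^0(u)=\inf_{r,\theta,\zeta,Q\,:\,Q_r=S}\big\{\sP(\theta,Q,\zeta)-\theta\cdot u\big\},\qquad
\varphi_{\bar\beta}(u)=\varphi^0(u)+\cM(u).
\end{equation}
We set $\varphi_{\bar\beta}(u)=-\infty$ if $S<0$. Finally, let
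\[
\cC=\Big\{u\in\R^2:\ \theta\cdot u\leq\E_0\esssup_{x\sim\pP_X}\theta\cdot\rho(x,x^0)\ \text{ for all }\theta\in\R^2\Big\},
\]
a closed subset of $[0,C^2]\times[-C^2,C^2]$. These are the function and the set of \cite{GKKZ}. (The display defining $\varphi_{\bar\beta}$ there prints $\mu S+\lambda M$. The pairing that matches \eqref{eq:recursion}, and that is used in the lower bound of that paper, is $\theta\cdot u=\lambda S+\mu M$.)

The next two statements are Theorems 2.6 and 2.7 of \cite{GKKZ} for the Gaussian model.

\begin{theo}[Limit of the Free Energy]\label{thm:free}
For every $\bar\beta\in\R^3$, $F_N(\bar\beta)$ converges to $\sup_\cC\varphi_{\bar\beta}$, and so does $N^{-1}\log Z_N$ almost surely.
\end{theo}

\begin{theo}[Quenched Large Deviation Principle]\label{thm:ldp}
Let $\bar\beta\in\R^3$. Define $I^{FP}_{\bar\beta}=\sup_\cC\varphi_{\bar\beta}-\varphi_{\bar\beta}$ on $\cC$, and $I^{FP}_{\bar\beta}=+\infty$ outside $\cC$. This function has compact level sets. Almost surely, for all closed $F\subset\R^2$ and all open $O\subset\R^2$,
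\[
\limsup_{N\to\infty}\frac1N\log\pG_N^{\bar\beta}(R\in F)\leq-\inf_FI^{FP}_{\bar\beta},\qquad
\liminf_{N\to\infty}\frac1N\log\pG_N^{\bar\beta}(R\in O)\geq-\inf_OI^{FP}_{\bar\beta}.
\]
\end{theo}

We turn to general channels. Given $\bx^0$, the data $(Y_{ij})_{i<j}$ are independent with laws $\pP_\out(\cdot\,|\,x_i^0x_j^0/\sqrt N)$, where $\pP_\out(dy\,|\,w)=e^{g^0(y,w)}dy$. The statistician uses a log-likelihood $g$. This amounts to replacing $H_N^{\bar\beta}$ by
\[
H_N^Y(\bx)=\sum_{i<j}\big(g(Y_{ij},x_ix_j/\sqrt N)-g(Y_{ij},0)\big).
\]
Let $\pG_N^Y$ and $F_N(g)$ be the corresponding Gibbs measure and free energy. Write $\xi=\partial_wg(Y,0)$, and let $\E^w$ be the average over $Y\sim\pP_\out(\cdot\,|\,w)$.

\begin{hyp}[Regularity and Consistency]\label{hyp:g}
The derivatives $\partial_w^2g(\cdot,0)$, $\partial_w^3g$, $\partial_wg^0(\cdot,0)$ and $\partial_w^2g^0$ exist and are bounded. Moreover $\E^0|\xi|^3<\infty$ and $\E^0\xi=0$.
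\end{hyp}

The bounds on $g^0$ make explicit the uniform Taylor expansion of the channel used in \cite[Section 3]{GKKZ}. Hypothesis~\ref{hyp:g} is needed only for the following statement.

\begin{coro}[Universality]\label{cor:univ}
Under Hypothesis~\ref{hyp:g}, Theorems~\ref{thm:free} and~\ref{thm:ldp} hold for $F_N(g)$ and $\pG_N^Y$, with
\[
\beta^2=\E^0\xi^2,\qquad \bb=\E^0[\xi\,\partial_wg^0(Y,0)],\qquad \bc=\E^0\partial_w^2g(Y,0).
\]
\end{coro}

All three results follow from the asymptotics of the penalized free energy
\[
\Phi_N(L,u)=\frac1N\log\int e^{H_N^{\bar\beta}(\bx)-NL|R(\bx)-u|^2}\,d\pP_X^{\otimes N}(\bx),\qquad L\geq0 .
\]
We write $\Phi_N^{SK}$ and $\Phi_N^Y$ for the same quantity with $H_N$ and $H_N^Y$ in place of $H_N^{\bar\beta}$.

\begin{theo}[Limit of the Penalized Free Energy]\label{thm:pen}
For every $u=(S,M)$ with $S\geq0$,
\[
\lim_{L\to\infty}\liminf_{N\to\infty}\E\Phi_N(L,u)=\lim_{L\to\infty}\limsup_{N\to\infty}\E\Phi_N(L,u)=\varphi_{\bar\beta}(u)\in[-\infty,\infty).
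\]
\end{theo}

\subsection{Conventions}
The letter $c$ and the notation $O(\cdot)$ refer to constants that depend only on $C$, $\bar\beta$, $u$ and the channel. Constants $c_L$ may also depend on $L$. None of them depends on $N$, $r$ or $\theta$. We shall often use that
\begin{equation}\label{eq:covH}
\E H_N(\bx^1)H_N(\bx^2)=\tfrac12\beta^2NR_{1,2}^2+O(1),\qquad H_N^{\bar\beta}=H_N+N\cM(R)+O(1).
\end{equation}

\section{Concentration and universality}\label{sec:univ}

The arguments in this section are standard. The second is Lindeberg's method, introduced for spin glasses in \cite{CH,Cha}.

\begin{lem}[Concentration]\label{lem:conc}
We have $\|\Phi_N(L,u)-\E\Phi_N(L,u)\|_3\leq c_LN^{-1/2}$. Almost surely, $\Phi_N(L,u)-\E\Phi_N(L,u)\to0$ for all integers $L\geq0$ and all $u\in\R^2$.
\end{lem}

\begin{proof}
Let $f$ be a function of independent variables, and suppose that resampling the $i$-th one changes $f$ by at most $a_i$ in $L^3$. The Doob martingale of $f$ then has increments $d_i$ with $\|d_i\|_3\leq a_i$. By Burkholder's inequality \cite{Bur},
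\begin{equation}\label{eq:burk}
\|f-\E f\|_3^2\leq c\,\Big\|\sum_id_i^2\Big\|_{3/2}\leq c\sum_ia_i^2 .
\end{equation}
For $f=N\Phi_N$ we can take $a_i=cN^{-1/2}$ for each entry of $W$, and $a_i=c_L$ for each coordinate of $\bx^0$. This gives the first claim. The third moments are summable in $N$, so we have almost sure convergence for all integers $L$ and all rational $u$. It extends to all $u$ because $\Phi_N(L,\cdot)$ is locally Lipschitz, uniformly in $N$ and in the disorder.
\end{proof}

\begin{prop}[Universality]\label{prop:univ}
Under Hypothesis~\ref{hyp:g}, and for $\bar\beta$ as in Corollary~\ref{cor:univ}, both conclusions of Lemma~\ref{lem:conc} hold for $\Phi_N^Y(L,u)-\E\Phi_N(L,u)$.
\end{prop}

\begin{proof}
Uniformly in $y$, we have $e^{g^0(y,w)-g^0(y,0)}=1+w\,\partial_wg^0(y,0)+O(w^2)$ for $|w|\leq C^2$. Hence
\[
\E^w\xi=\bb w+O(w^2),\quad \E^w\xi^2=\beta^2+O(|w|),\quad \E^w\partial_w^2g(Y,0)=\bc+O(|w|),\quad \E^w|\xi|^3=O(1).
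\]
Condition on $\bx^0$, fix $i<j$, and write $w(\bx)=x_ix_j/\sqrt N$. Let $G(\bx)$ be the $(i,j)$ term of either $H_N^Y$ or $H_N^{\bar\beta}$. By Taylor's formula for $g$, in both cases $\E\sup|G|^3=O(N^{-3/2})$ and
\begin{align*}
\E G(\bx)&=\bb w(\bx^0)w(\bx)+\tfrac12\bc w(\bx)^2+O(N^{-3/2}),\\
\E G(\bx)G(\bx')&=\beta^2w(\bx)w(\bx')+O(N^{-3/2}).
\end{align*}
For any probability measure $\langle\cdot\rangle$,
\[
\log\langle e^G\rangle=\langle G\rangle+\tfrac12\big(\langle G^2\rangle-\langle G\rangle^2\big)+O(\sup|G|^3).
\]
Exchange the terms of the two Hamiltonians one at a time, taking for $\langle\cdot\rangle$ the penalized Gibbs measure without the term being exchanged. Each exchange alters the expected logarithm of the partition function by $O(N^{-3/2})$. Thus $\E[\Phi_N^Y|\bx^0]=\E[\Phi_N|\bx^0]+O(N^{-1/2})$.

Next, \eqref{eq:burk} applied conditionally on $\bx^0$ gives $\|\Phi_N^Y-\E[\Phi_N^Y|\bx^0]\|_3\leq cN^{-1/2}$, and Lemma~\ref{lem:conc} gives $\|\E[\Phi_N|\bx^0]-\E\Phi_N\|_3\leq c_LN^{-1/2}$. This proves the $L^3$ bound. The almost sure statement follows as before.
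\end{proof}

\section{Large deviation upper bound}\label{sec:upper}

We begin with two classical tools. Let $\nu$ be a finite nonzero measure. Let $U,V$ be jointly Gaussian centered processes with bounded covariances, and let $\langle\cdot\rangle$ be the average under the probability measure proportional to $e^Vd\nu$. Gaussian integration by parts \cite[Section 1.2]{PBook} states that
\begin{equation}\label{eq:ibp}
\E\langle U\rangle=\E\big\langle\Xi(\tau^1,\tau^1)-\Xi(\tau^1,\tau^2)\big\rangle,\qquad \Xi(\tau,\tau')=\E U(\tau)V(\tau'),
\end{equation}
where $\tau^1,\tau^2,\dots$ are independent samples (replicas).

\begin{lem}[Gaussian Comparison]\label{lem:gauss}
Suppose that $U$ and $V$ are independent, and let $\Delta(\tau,\tau')=\E U(\tau)U(\tau')-\E V(\tau)V(\tau')$. Then
\[
\E\log\int e^{U}d\nu=\E\log\int e^{V(\tau)+\frac12\Delta(\tau,\tau)}d\nu(\tau)-\frac12\int_0^1\E\langle\Delta(\tau^1,\tau^2)\rangle_t\,dt,
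\]
where $\langle\cdot\rangle_t$ has density proportional to $\exp(\sqrt t\,U+\sqrt{1-t}\,V+\frac{1-t}2\Delta(\tau,\tau))$ with respect to $\nu$. In particular, $|\E\log\int e^Ud\nu-\E\log\int e^Vd\nu|\leq\sup|\Delta|$.
\end{lem}

\begin{proof}
By \eqref{eq:ibp}, the expected logarithm of the normalizing constant of $\langle\cdot\rangle_t$ has derivative $-\frac12\E\langle\Delta(\tau^1,\tau^2)\rangle_t$.
\end{proof}

Let $(v_\alpha)_{\alpha\in\N^r}$ be the random probability weights of the Ruelle cascade with parameters $\zeta_0,\dots,\zeta_{r-1}$. We view $\N^r$ as the set of leaves of a tree. The ancestor of $\alpha$ at depth $k$ is $\alpha|k$, and $\alpha^1\wedge\alpha^2\in\{0,\dots,r\}$ is the depth of the last common ancestor of two leaves.

Given independent random vectors $\omega_1,\dots,\omega_r$, called \emph{marks}, attach a copy of $\omega_k$ to each vertex of depth $k$. All copies are independent of each other and of the weights. Let $\omega^\alpha=(\omega_{\alpha|1},\dots,\omega_{\alpha|r})$, and for $a>0$ write
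\[
T^a_\omega f=\frac1a\log\E_\omega e^{af}.
\]
The only property of cascades that we quote is \cite[Theorem 2.9]{PBook}: if $\E e^{|f(\omega_1,\dots,\omega_r)|}<\infty$, then
\begin{equation}\label{eq:rpc}
\E\log\sum_\alpha v_\alpha e^{f(\omega^\alpha)}=T^{\zeta_0}_{\omega_1}\cdots T^{\zeta_{r-1}}_{\omega_r}f .
\end{equation}
Our marks will have Gaussian or bounded coordinates, and our functions will grow at most linearly in the marks, uniformly in the spins. So the integrability condition always holds.

Summing Gaussian marks along paths gives centered Gaussian processes $Z(\alpha)$ and $Z'(\alpha)$ with covariances $Q_{\alpha^1\wedge\alpha^2}$ and $\frac12Q^2_{\alpha^1\wedge\alpha^2}$. By \eqref{eq:rpc},
\begin{align}
\E\log\sum_\alpha v_\alpha\int e^{\beta Z(\alpha)x+\theta\cdot\rho(x,x^0)}d\pP_X(x)&=\E_0X_0,\label{eq:Z}\\
\frac1N\E\log\sum_\alpha v_\alpha e^{\beta\sqrt NZ'(\alpha)}&=\frac{\beta^2}4\sum_{k=0}^{r-1}\zeta_k(Q_{k+1}^2-Q_k^2).\label{eq:Y}
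\end{align}
Apply the last bound of Lemma~\ref{lem:gauss} to \eqref{eq:Z}, and to \eqref{eq:Y} with $N=1$. For sequences $Q,Q'$ with values in $[0,b]$, and for every $\theta$ and $\zeta$, we obtain
\begin{equation}\label{eq:lip}
|\sP(\theta,Q,\zeta)-\sP(\theta,Q',\zeta)|\leq\beta^2(C^2+b)\max_k|Q_k-Q_k'| .
\end{equation}

\begin{prop}[Guerra's Bound]\label{prop:upper}
Let $u=(S,M)$ with $S\geq0$, and let $L>\beta^2/2$. For all $\theta,\zeta$, and all $Q$ with $Q_r=S$,
\[
\E\Phi_N^{SK}(L,u)\leq\sP(\theta,Q,\zeta)-\theta\cdot u+\frac{|\theta|^2}{2L}+\frac cN .
\]
\end{prop}

\begin{proof}
Let $Z_i$ be independent copies of $Z$. Conditionally on $\bx^0$ and the weights, apply Lemma~\ref{lem:gauss} on the space of pairs $(\alpha,\bx)$, with
\[
U=H_N(\bx)+\beta\sqrt NZ'(\alpha),\qquad V=\beta\sum_{i=1}^NZ_i(\alpha)x_i,\qquad d\nu=v_\alpha e^{-NL|R-u|^2}d\pP_X^{\otimes N}.
\]
By \eqref{eq:covH}, $\Delta=\frac12\beta^2N(R_{1,2}-Q_{\alpha^1\wedge\alpha^2})^2+O(1)$. So $\Delta$ is bounded below by a constant, and equals $\frac12\beta^2N(R_{1,1}-S)^2+O(1)$ on the diagonal. Moreover,
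\[
\frac{\beta^2}4(R_{1,1}-S)^2-L|R-u|^2\leq-\frac L2|R-u|^2\leq\theta\cdot(R-u)+\frac{|\theta|^2}{2L}.
\]
It follows that
\[
\E\log\int e^Ud\nu\leq\E\log\sum_\alpha v_\alpha\prod_{i=1}^N\int e^{\beta Z_i(\alpha)x+\theta\cdot\rho(x,x_i^0)}d\pP_X(x)-N\theta\cdot u+\frac{N|\theta|^2}{2L}+c .
\]
The left side is $N$ times the sum of $\E\Phi_N^{SK}(L,u)$ and \eqref{eq:Y}. The first term on the right is $N\E_0X_0$, by \eqref{eq:rpc} and because each operator $T$ is additive over independent summands.
\end{proof}

\section{Large deviation lower bound}\label{sec:lower}

This section proves the matching bound.

\begin{prop}[Lower Bound]\label{prop:lower}
For $u=(S,M)$ with $S\geq0$, and for $L>0$,
\[
\liminf_{N\to\infty}\E\Phi_N^{SK}(L,u)\geq\varphi^0(u)-\frac cL .
\]
\end{prop}

\subsection{Two consequences of the cascade formula}
Let $f(\omega,\bx)$ be a function of the marks and the spins. Let $\langle\cdot\rangle$ be the average over $(\alpha,\bx)$ under the probability measure proportional to $v_\alpha e^{f(\omega^\alpha,\bx)}d\pP_X^{\otimes N}(\bx)$. We treat $\bx\sim\pP_X^{\otimes N}$ as a last variable $\omega_{r+1}$, with exponent $\zeta_r=1$. Set
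\[
f_{r+1}=f,\qquad f_k=T^{\zeta_k}_{\omega_{k+1}}f_{k+1},\qquad\cF_k=\sigma(\omega_1,\dots,\omega_k)\qquad(0\leq k\leq r).
\]
By \eqref{eq:rpc}, $f_0$ is the expected logarithm of the normalizing constant of $\langle\cdot\rangle$.

Let $\pQ$ be the law of $(\omega,\bx)$ under which, given $\cF_k$, the variable $\omega_{k+1}$ has density $e^{\zeta_k(f_{k+1}-f_k)}$ with respect to its original law. Let $\pQ_k$ be the law of two samples from $\pQ$ that share $\omega_1,\dots,\omega_k$ and are conditionally independent given them. We also write $\pQ[\cdot]$ and $\pQ_k[\cdot]$ for expectations. The next lemma is known \cite{PT}; we include its proof.

\begin{lem}[Law of Two Replicas]\label{lem:two}
\leavevmode
\begin{enumerate}
\item[(a)] Let $a(\omega,\bx)$ be bounded, $a_k=\pQ[a|\cF_k]$ and $a_{r+1}=a$. If $f$ is replaced by $f+sa$, then at $s=0$
\[
\partial_sf_k=a_k,\qquad\partial_s^2f_k=\sum_{j=k}^r\zeta_j\,\pQ\big[(a_{j+1}-a_j)^2\,\big|\,\cF_k\big].
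\]
\item[(b)] Under $\E\langle\cdot\rangle$, the event $\alpha^1\wedge\alpha^2=k$ has probability $\zeta_k-\zeta_{k-1}$. Given this event, the pair $(\omega^{\alpha^1},\bx^1),(\omega^{\alpha^2},\bx^2)$ has law $\pQ_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Differentiating the recursion gives $\partial_sf_k=\pQ[\partial_sf_{k+1}|\cF_k]$ and
\[
\partial_s^2f_k=\pQ\big[\partial_s^2f_{k+1}+\zeta_k(\partial_sf_{k+1}-\partial_sf_k)^2\,\big|\,\cF_k\big].
\]
Part (a) follows by downward induction.

By \eqref{eq:rpc}, the first two derivatives of $f_0$ are also $\E\langle a\rangle$ and $\E[\langle a^2\rangle-\langle a\rangle^2]$. The first identity, applied to $a^2$, gives $\E\langle a^2\rangle=\pQ[a^2]$. The second then gives
\[
\E[\langle a\rangle^2]=\pQ[a^2]-\sum_{j=0}^r\zeta_j\pQ[a_{j+1}^2-a_j^2]=\sum_{j=0}^r(\zeta_j-\zeta_{j-1})\pQ[a_j^2].
\]
For $k\geq1$, append an independent symmetric sign $\eta$ to the mark $\omega_k$, and apply this formula to $\eta a$. Write $a^1,a^2$ for the values of $a$ at the two replicas. Averaging over the signs, we get
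\[
\E\big\langle\one(\alpha^1\wedge\alpha^2\geq k)\,a^1a^2\big\rangle=\sum_{j=k}^r(\zeta_j-\zeta_{j-1})\pQ[a_j^2].
\]
Hence $\E\langle\one(\alpha^1\wedge\alpha^2=k)\,a^1a^2\rangle=(\zeta_k-\zeta_{k-1})\pQ_k[a^1a^2]$ for $0\leq k\leq r$. Both sides integrate against measures that are symmetric in the two replicas, so (b) follows by polarization.
\end{proof}

The second lemma says that averaging out one family of marks first, with everything else frozen, can only lower the free energy.

\begin{lem}[Averaging Out Marks]\label{lem:mink}
Suppose that the mark at depth $k$ is a pair $(\omega_k,z_k)$ with independent components. Given $f(\omega,z,\bx)$, let $\bar f(\omega,\bx)=T^{\zeta_0}_{z_1}\cdots T^{\zeta_{r-1}}_{z_r}f$. Then
\[
\E\log\sum_\alpha v_\alpha\int e^{f(\omega^\alpha,z^\alpha,\bx)}d\pP_X^{\otimes N}(\bx)\geq\E\log\sum_\alpha v_\alpha\int e^{\bar f(\omega^\alpha,\bx)}d\pP_X^{\otimes N}(\bx).
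\]
\end{lem}

\begin{proof}
Let $z,\omega$ be independent, $0<a\leq b$, and $\psi=\psi(z,\omega)$. Minkowski's integral inequality gives $\E_z\|e^{a\psi}\|_{L^{b/a}(\omega)}\geq\|\E_ze^{a\psi}\|_{L^{b/a}(\omega)}$, that is,
\begin{equation}\label{eq:swap}
T^a_zT^b_\omega\psi\geq T^b_\omega T^a_z\psi .
\end{equation}
By \eqref{eq:rpc}, the left side of the lemma equals
\[
T^{\zeta_0}_{\omega_1}T^{\zeta_0}_{z_1}\cdots T^{\zeta_{r-1}}_{\omega_r}T^{\zeta_{r-1}}_{z_r}T^1_{\bx}f .
\]
All these operators are monotone, and their exponents are nondecreasing from left to right. Using \eqref{eq:swap}, move $T_{z_r}$ to the right of $T_{\bx}$, then $T_{z_{r-1}}$, and so on. We arrive at the lower bound $T^{\zeta_0}_{\omega_1}\cdots T^{\zeta_{r-1}}_{\omega_r}T^1_{\bx}\bar f$, which is the right side of the lemma.
\end{proof}

\subsection{Perturbing the Hamiltonian}
Fix $u$, $L$ and $r\geq2$, and take $\zeta_k=(k+1)/(r+1)$. Every level $0\leq k\leq r$ then has mass $1/(r+1)$ in Lemma~\ref{lem:two}(b). As marks take centered Gaussian vectors $h_1,\dots,h_r\in\R^N$ with covariance $r^{-2}I$. Define
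\begin{gather*}
H_N^\pert(h,\bx)=H_N(\bx)-NL|R(\bx)-u|^2+(h_1+\dots+h_r)\cdot\bx,\\
A_N=\E\log\sum_\alpha v_\alpha\int e^{H_N^\pert(h^\alpha,\bx)}d\pP_X^{\otimes N}(\bx).
\end{gather*}
Jensen's inequality in the marks gives
\begin{equation}\label{eq:small}
\frac{A_N}N\leq\E\Phi_N^{SK}(L,u)+\frac{C^2}{2r}.
\end{equation}

From now on $\langle\cdot\rangle$, $f_k$, $\pQ$ and $\pQ_k$ refer to $f=H_N^\pert$, with $W$ and $\bx^0$ held fixed. Under $\pQ$, let
\[
m_k=\pQ[\bx|\cF_k],\qquad\Gamma_k=\Cov(\bx|\cF_k).
\]
These are functions of $h_1,\dots,h_k$, and of $W$ and $\bx^0$. The point of the next bound is that it does not depend on $N$.

\begin{lem}[Covariance Bound]\label{lem:cov}
For $1\leq k\leq r$, we have $\pQ[\Gamma_k|\cF_{k-1}]\preceq KI$ with $K=r^2(r+1)^2$.
\end{lem}

\begin{proof}
Let $e$ be a unit vector, and let $\partial_e$ be the derivative in $h_k$ in the direction $e$. Translating $h_k$ by $se$ adds $s\,e\cdot\bx$ to $f$. By Lemma~\ref{lem:two}(a), $\partial_ef_k$ and $\partial_e^2f_k$ are therefore bounded, and $\partial_e^2f_k\geq\zeta_0\,e\cdot\Gamma_ke$ since martingale increments are orthogonal.

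Given $\cF_{k-1}$, the vector $h_k$ has a Lebesgue density $\pi$ proportional to $\exp(\zeta_{k-1}f_k-r^2|h_k|^2/2)$. Integrating by parts,
\[
0\leq\int(\partial_e\log\pi)^2\,\pi=-\int(\partial_e^2\log\pi)\,\pi=r^2-\zeta_{k-1}\pQ[\partial_e^2f_k|\cF_{k-1}].
\]
Hence $\pQ[e\cdot\Gamma_ke|\cF_{k-1}]\leq r^2/\zeta_0^2=K$.
\end{proof}

Let $\Pi_0=0$ and $\Pi_r=I$. For $1\leq k<r$, let $\Pi_k$ be the orthogonal projection onto the span of $m_1,\dots,m_k$. The projections are nested, and $\Pi_k$ is $\cF_k$-measurable. The numbers $q_k=q_k(h,\bx)=|\Pi_k\bx|^2/N$ satisfy
\[
0=q_0\leq q_1\leq\dots\leq q_r=R_{1,1}.
\]
They will be our random Parisi parameters. Two replicas with $\alpha^1\wedge\alpha^2=k$ share the projections $\Pi_0,\dots,\Pi_k$, and for such replicas we set
\[
\tilde R_{1,2}=\frac1N\bx^1\cdot\Pi_k\bx^2,\qquad q_{1,2}=q_k(h^{\alpha^1},\bx^1).
\]

\begin{lem}[Approximation of the Overlap]\label{lem:sync}
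With $\delta^2=r^{-1}+r^5/N$,
\[
\E\big\langle(R_{1,2}-\tilde R_{1,2})^2+(\tilde R_{1,2}-q_{1,2})^2\big\rangle\leq c\,\delta^2 .
\]
\end{lem}

\begin{proof}
Fix $W$ and $\bx^0$. By Lemma~\ref{lem:two}(b), we must average the expectations under $\pQ_k$ over $0\leq k\leq r$. The levels $k=0$ and $k=r$ contribute at most $c/r$, since the integrand is bounded.

Let $1\leq k<r$, $D_k=\Cov(m_{k+1}|\cF_k)$ and $d_k=\pQ[\Tr D_k]=\pQ[|m_{k+1}-m_k|^2]$. As $(m_k)$ is a martingale, $\sum_kd_k\leq C^2N$. By Lemma~\ref{lem:cov},
\begin{equation}\label{eq:Gamma}
\Gamma_k=\pQ[\Gamma_{k+1}|\cF_k]+D_k\preceq KI+D_k .
\end{equation}
Under $\pQ_k$ and given $\cF_k$, the vectors $\bx^1,\bx^2$ are independent, with mean $m_k$ and covariance $\Gamma_k$. Since $(I-\Pi_k)m_k=0$, we have
\[
N(R_{1,2}-\tilde R_{1,2})=(\bx^1-m_k)\cdot(I-\Pi_k)\bx^2,\qquad
N(\tilde R_{1,2}-q_{1,2})=\bx^1\cdot\Pi_k(\bx^2-\bx^1).
\]
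We use \eqref{eq:Gamma}, the bound $|\bx|^2\leq C^2N$, and $\Tr\Pi_k\leq r$. They give
\begin{align*}
\pQ_k[(R_{1,2}-\tilde R_{1,2})^2]&\leq\frac{C^2}N\pQ[\|\Gamma_k\|_{\rm op}]\leq\frac{C^2}N(K+d_k),\\
\pQ_k[(\tilde R_{1,2}-q_{1,2})^2]&\leq\frac{2C^2}N\pQ[\Tr(\Pi_k\Gamma_k)]\leq\frac{2C^2}N(rK+d_k).
\end{align*}
Summing over $k$ with weights $1/(r+1)$ yields at most $3C^2rK/N+3C^4/(r+1)$.
\end{proof}

\subsection{The cavity computation}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We will show that
\begin{equation}\label{eq:goal}
A_{N+1}-A_N\geq\varphi^0(u)-\frac cL-c_L\delta .
\end{equation}
Note that errors of order $1/N$ can be absorbed in the last term. Since $\liminf_NA_N/N\geq\liminf_N(A_{N+1}-A_N)$, the proposition follows from \eqref{eq:small} and \eqref{eq:goal} on letting $N\to\infty$ and then $r\to\infty$.

\medskip\noindent\textit{Step 1: Adding a spin.}
Write a configuration of $N+1$ spins as $(\bx,y)$, and put $y^0=x^0_{N+1}$. The part of the cascade field that acts on $y$ is centered and independent of everything else. By Jensen's inequality, deleting it can only decrease $A_{N+1}$.

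Let $\kappa_N=1-\sqrt{N/(N+1)}=\frac1{2N}+O(N^{-2})$. Then
\[
H_{N+1}(\bx,y)=H_N(\bx)-\kappa_NH_N(\bx)+U,\qquad U=\frac{\beta y}{\sqrt{N+1}}\sum_{i=1}^NW_{i,N+1}x_i .
\]
Write $R=R(\bx)$ and $\rho=\rho(y,y^0)$. The overlaps of $(\bx,y)$ are $R^+=(NR+\rho)/(N+1)$. With
\[
\theta=\theta(\bx)=-2L(R-u),
\]
expanding the square gives
\begin{equation}\label{eq:penalty}
NL|R-u|^2-(N+1)L|R^+-u|^2=L|R-u|^2+\theta\cdot(\rho-u)-\frac{L|\rho-R|^2}{N+1}.
\end{equation}
Let $\langle\cdot\rangle_*$ be the average over $\tau=(\alpha,\bx,y)$ under the product of $\langle\cdot\rangle$ and $\pP_X$. We have shown that
\begin{equation}\label{eq:step1}
A_{N+1}-A_N\geq\E\log\langle e^{B+U}\rangle_*-\frac{c_L}N,\qquad
B=-\kappa_NH_N(\bx)+L|R-u|^2+\theta\cdot(\rho-u).
\end{equation}

\medskip\noindent\textit{Step 2: Moving the cavity field onto the tree.}
Add new independent marks $z_1,\dots,z_r$, which are standard Gaussian vectors in $\R^N$. With the projections evaluated at $h^\alpha$, set
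\[
V=\frac{\beta y}{\sqrt N}\sum_{k=1}^rz_{\alpha|k}\cdot(\Pi_k-\Pi_{k-1})\bx .
\]
Condition on everything except the $W_{i,N+1}$ and the new marks. Then $U$ and $V$ are independent centered Gaussian processes with variances at most $\beta^2C^4$. Each $\Pi_k-\Pi_{k-1}$ is an orthogonal projection, so $V$ has covariance $\beta^2y^1y^2\tilde R_{1,2}$. The difference of the two covariances is
\[
\Delta(\tau^1,\tau^2)=\beta^2y^1y^2(R_{1,2}-\tilde R_{1,2})+O(1/N).
\]
In particular $\Delta(\tau,\tau)=O(1/N)$, because $\Pi_r=I$.

Apply Lemma~\ref{lem:gauss} with $\nu=\langle\,\cdot\;e^B\rangle_*$. The interpolating measure has density $e^\Theta/\langle e^\Theta\rangle_*$ with respect to $\langle\cdot\rangle_*$, where $\Theta=B+\sqrt t\,U+\sqrt{1-t}\,V+O(1/N)$. Jensen's inequality gives $\langle e^\Theta\rangle_*^{-2}\leq\langle e^{-2\Theta}\rangle_*$, and hence
\[
\big\langle|\Delta(\tau^1,\tau^2)|\big\rangle_t\leq\Big\langle|\Delta(\tau^1,\tau^2)|\,e^{\Theta(\tau^1)+\Theta(\tau^2)-2\Theta(\tau^3)}\Big\rangle_* .
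\]
Let $\|W\|$ be the operator norm of the symmetric matrix $(W_{ij})_{i,j\leq N}$ with zero diagonal. Then $|B|\leq c_L+c\|W\|/\sqrt N$. It is standard that the exponential moments of $\|W\|/\sqrt N$ are bounded in $N$, since $\E\|W\|=O(\sqrt N)$ and $\|W\|$ is a $\sqrt2$-Lipschitz function of the Gaussian entries. We first integrate out $U$ and $V$, on which $\langle\cdot\rangle_*$ and $\Delta$ do not depend. We then use the Cauchy--Schwarz inequality and Lemma~\ref{lem:sync}:
\[
\E\big\langle|\Delta(\tau^1,\tau^2)|\big\rangle_t\leq c_L\,\E\Big[e^{c\|W\|/\sqrt N}\big\langle|R_{1,2}-\tilde R_{1,2}|+N^{-1}\big\rangle\Big]\leq c_L\delta .
\]
Therefore
\begin{equation}\label{eq:step2}
\E\log\langle e^{B+U}\rangle_*\geq\E\log\langle e^{B+V}\rangle_*-c_L\delta .
\end{equation}

\medskip\noindent\textit{Step 3: Averaging out the cavity field.}
Conditionally on $W$, $\bx^0$ and $y^0$, apply Lemma~\ref{lem:mink} to the marks $(h_k,z_k)$ and the function
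\[
H_N^\pert+\log\int e^{B+V}d\pP_X(y).
\]
For fixed $(h,\bx)$, the variables $N^{-1/2}z_k\cdot(\Pi_k-\Pi_{k-1})\bx$ are independent centered Gaussians with variances $q_k-q_{k-1}$. Averaging them out is thus exactly the recursion \eqref{eq:recursion}. It produces $H_N^\pert+\Psi$, where
\[
\Psi(h,\bx)=-\kappa_NH_N(\bx)+L|R-u|^2-\theta\cdot u+X_0(\theta,q,\zeta)[y^0].
\]
Subtracting $A_N$ from both sides of Lemma~\ref{lem:mink} and using Jensen's inequality, we get
\begin{equation}\label{eq:step3}
\E\log\langle e^{B+V}\rangle_*\geq\E\log\langle e^\Psi\rangle\geq\E\langle\Psi\rangle .
\end{equation}

\medskip\noindent\textit{Step 4: Identifying the functional.}
The variable $y^0$ is independent of $\langle\cdot\rangle$, $\theta$ and $q$, so we may replace $X_0$ by $\E_0X_0$ in $\E\langle\Psi\rangle$. By \eqref{eq:ibp}, \eqref{eq:covH} and Lemma~\ref{lem:sync},
\[
\kappa_N\E\langle H_N\rangle=\frac{\beta^2}4\E\langle R_{1,1}^2-R_{1,2}^2\rangle+O(1/N)=\frac{\beta^2}4\E\langle q_r^2-q_{1,2}^2\rangle+O(\delta).
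\]
The first marginal of every $\pQ_k$ is $\pQ$. Lemma~\ref{lem:two}(b) and summation by parts therefore give
\[
\E\langle q_r^2-q_{1,2}^2\rangle=\E\Big\langle q_r^2-\sum_{k=0}^r(\zeta_k-\zeta_{k-1})q_k^2\Big\rangle=\E\Big\langle\sum_{k=0}^{r-1}\zeta_k(q_{k+1}^2-q_k^2)\Big\rangle .
\]
Together with \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}, this yields
\begin{equation}\label{eq:step4}
A_{N+1}-A_N\geq\E\Big\langle\sP(\theta,q,\zeta)-\theta\cdot u+L|R-u|^2\Big\rangle-c_L\delta .
\end{equation}

It remains to move the endpoint of $q$ to $S$. Let $Q_k=\min(q_k,S)$ for $k<r$, and $Q_r=S$. Then $Q$ is allowed in \eqref{eq:varphi}, and $|Q_k-q_k|\leq|R_{1,1}-S|$ for every $k$. The constant in \eqref{eq:lip} does not depend on $\theta$. So the integrand in \eqref{eq:step4} is, at every point, at least
\[
\varphi^0(u)-c|R-u|+L|R-u|^2\geq\varphi^0(u)-\frac{c^2}{4L}.
\]
This proves \eqref{eq:goal}.
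\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The penalized free energy}

\begin{proof}[Proof of Theorem~\ref{thm:pen}]
In Proposition~\ref{prop:upper}, let $N\to\infty$, then let $L\to\infty$, and then take the infimum over $r,\theta,\zeta,Q$. Together with Proposition~\ref{prop:lower}, this proves the theorem for $\Phi_N^{SK}$, with limit $\varphi^0(u)$.

For the general case, note that $|\cM(R)-\cM(u)|\leq c|R-u|\leq\frac L2|R-u|^2+\frac{c^2}{2L}$. By \eqref{eq:covH},
\[
\Phi_N^{SK}(\tfrac32L,u)-\frac cL-\frac cN\leq\Phi_N(L,u)-\cM(u)\leq\Phi_N^{SK}(\tfrac12L,u)+\frac cL+\frac cN ,
\]
and the theorem follows.
\end{proof}

\subsection{The large deviation principle and the free energy}

\begin{proof}[Proof of Theorems~\ref{thm:free} and~\ref{thm:ldp}]
We first check that $\varphi_{\bar\beta}=-\infty$ outside $\cC$. Let $u\notin\cC$ with $S\geq0$, and choose $\theta$ with $\theta\cdot u>\E_0\esssup_x\theta\cdot\rho(x,x^0)$. For $r=1$, $Q_1=S$ and $a>0$, Jensen's inequality gives
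\[
\sP(a\theta,Q,\zeta)\leq a\,\E_0\esssup_x\theta\cdot\rho(x,x^0)+\tfrac12\beta^2C^2S .
\]
Letting $a\to\infty$ shows that $\varphi^0(u)=-\infty$.

Now work on the almost sure event of Lemma~\ref{lem:conc}. Let $\nu_N$ be the image of $e^{H_N^{\bar\beta}}d\pP_X^{\otimes N}$ under $R$. It has total mass $Z_N$ and is carried by $[0,C^2]\times[-C^2,C^2]$. Jensen's inequality, used in both directions, shows that $F_N(\bar\beta)$ is bounded. By the case $L=0$ of Lemma~\ref{lem:conc}, $N^{-1}\log Z_N$ is bounded too.

Let $\Sigma_\epsilon(u)$ be the open ball of radius $\epsilon$ around $u$. Then
\[
e^{-NL\epsilon^2}\nu_N(\Sigma_\epsilon(u))\leq e^{N\Phi_N(L,u)}\leq\nu_N(\Sigma_\epsilon(u))+e^{-NL\epsilon^2}Z_N .
\]
In the first inequality let $N\to\infty$, then $\epsilon\to0$, then $L\to\infty$. In the second let $N\to\infty$ and then $L\to\infty$. Lemma~\ref{lem:conc} and Theorem~\ref{thm:pen} give
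\begin{align}
\lim_{\epsilon\downarrow0}\limsup_{N\to\infty}\frac1N\log\nu_N(\Sigma_\epsilon(u))&\leq\varphi_{\bar\beta}(u),\label{eq:ballup}\\
\liminf_{N\to\infty}\frac1N\log\nu_N(\Sigma_\epsilon(u))&\geq\varphi_{\bar\beta}(u)\qquad\text{for every }\epsilon>0.\label{eq:balllow}
\end{align}
Both bounds are trivial when $S<0$, so they hold for all $u\in\R^2$. Use \eqref{eq:balllow} at each point of an open set $O$. For a closed set $F$, use \eqref{eq:ballup} and a finite cover of the compact set $F\cap([0,C^2]\times[-C^2,C^2])$. We obtain
\begin{equation}\label{eq:sets}
\liminf_{N\to\infty}\frac1N\log\nu_N(O)\geq\sup_O\varphi_{\bar\beta},\qquad
\limsup_{N\to\infty}\frac1N\log\nu_N(F)\leq\sup_F\varphi_{\bar\beta}.
\end{equation}

Taking $O=F=\R^2$ shows that $N^{-1}\log Z_N\to\sup_\cC\varphi_{\bar\beta}$, which is therefore finite. By Lemma~\ref{lem:conc}, $F_N(\bar\beta)$ has the same limit. This is Theorem~\ref{thm:free}. Dividing $\nu_N$ by $Z_N$ in \eqref{eq:sets} gives the two bounds of Theorem~\ref{thm:ldp}.

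Finally, \eqref{eq:sets} with $O=\Sigma_\epsilon(u)$ and \eqref{eq:ballup} show that $\lim_{\epsilon\downarrow0}\sup_{\Sigma_\epsilon(u)}\varphi_{\bar\beta}\leq\varphi_{\bar\beta}(u)$. So $\varphi_{\bar\beta}$ is upper semicontinuous, and the level sets of $I^{FP}_{\bar\beta}$ are closed subsets of the compact set $\cC$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:univ}]
Repeat the preceding proof with $H_N^Y$ in place of $H_N^{\bar\beta}$, and with Proposition~\ref{prop:univ} in place of Lemma~\ref{lem:conc}. The case $L=0$ of that proposition also gives $F_N(g)=F_N(\bar\beta)+O(N^{-1/2})$.
\end{proof}

\begin{rem}
If $\pP_X$ is uniform on $\{-1,1\}$ and $\pP_0=\delta_0$, then $R=(1,0)$ is constant. With $u=(1,0)$ the penalty vanishes, and Sections~\ref{sec:upper} and~\ref{sec:lower} reduce to a proof of the classical Parisi formula for the SK model.
\end{rem}

\begin{thebibliography}{99}

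\bibitem{ASS} M. Aizenman, R. Sims and S. L. Starr, \emph{Extended variational principle for the Sherrington--Kirkpatrick spin-glass model}, Phys. Rev. B \textbf{68} (2003), 214403.

\bibitem{AL} P. M. Aronow and P. Lopatto, \emph{Quantitative Parisi formulas and fluctuations in the Sherrington--Kirkpatrick model}, arXiv:2609.09103.

\bibitem{Bur} D. L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem{CCM22} F. Camilli, P. Contucci and E. Mingione, \emph{An inference problem in a mismatched setting: a spin-glass model with Mattis interaction}, arXiv:2107.11689.

\bibitem{CCM26} F. Camilli, P. Contucci and E. Mingione, \emph{Interpolation is all you need: mean-field spin-glasses beyond convexity}, arXiv:2612.24240.

\bibitem{CH} P. Carmona and Y. Hu, \emph{Universality in Sherrington--Kirkpatrick's spin glass model}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{42} (2006), 215--222.

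\bibitem{Cha} S. Chatterjee, \emph{A simple invariance theorem}, arXiv:math/0508213.

\bibitem{Chen23} H.-B. Chen, \emph{Self-overlap correction simplifies the Parisi formula for vector spins}, Electron. J. Probab. \textbf{28} (2023), no. 170.

\bibitem{CHI} H.-B. Chen, F.-H. Ho and V. Issa, \emph{Free energy of non-convex vector spin glasses}, arXiv:2610.18744.

\bibitem{CI} H.-B. Chen and V. Issa, \emph{Parisi formula and large deviations for mean-field spin glasses with Mattis interactions}, arXiv:2603.12033.

\bibitem{WKC} W.-K. Chen, \emph{On the mixed even-spin Sherrington--Kirkpatrick model with ferromagnetic interaction}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{50} (2014), 63--83.

\bibitem{EAM} A. El Alaoui and A. Montanari, \emph{An information-theoretic view of stochastic localization}, IEEE Trans. Inform. Theory \textbf{68} (2022), 7423--7426.

\bibitem{Eldan} R. Eldan, \emph{Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation}, Probab. Theory Related Fields \textbf{176} (2020), 737--755.

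\bibitem{Guerra} F. Guerra, \emph{Broken replica symmetry bounds in the mean field spin glass model}, Comm. Math. Phys. \textbf{233} (2003), 1--12.

\bibitem{GKKZ} A. Guionnet, J. Ko, F. Krzakala and L. Zdeborov\'a, \emph{Estimating rank-one matrices with mismatched prior and noise: universality and large deviations}, arXiv:2306.09283.

\bibitem{LM} M. Lelarge and L. Miolane, \emph{Fundamental limits of symmetric low-rank matrix estimation}, Probab. Theory Related Fields \textbf{173} (2019), 859--929.

\bibitem{Mourrat} J.-C. Mourrat, \emph{Nonconvex interactions in mean-field spin glass models}, Probab. Math. Phys. \textbf{2} (2021), 281--339.

\bibitem{Pan05} D. Panchenko, \emph{Free energy in the generalized Sherrington--Kirkpatrick mean field model}, Rev. Math. Phys. \textbf{17} (2005), 793--857.

\bibitem{PUltra} D. Panchenko, \emph{The Parisi ultrametricity conjecture}, Ann. of Math. \textbf{177} (2013), 383--393.

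\bibitem{PBook} D. Panchenko, \emph{The Sherrington--Kirkpatrick model}, Springer, New York, 2013.

\bibitem{PVS} D. Panchenko, \emph{Free energy in the mixed $p$-spin models with vector spins}, Ann. Probab. \textbf{46} (2018), 865--896.

\bibitem{PT} D. Panchenko and M. Talagrand, \emph{Guerra's interpolation using Derrida--Ruelle cascades}, arXiv:0708.3641.

\bibitem{Tal} M. Talagrand, \emph{The Parisi formula}, Ann. of Math. \textbf{163} (2006), 221--263.

\end{thebibliography}

\end{document}
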